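\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ent}{Ent}

\title[Optimal bounds for coprime commutators]{Optimal bounds for finite groups in which coprime commutators are covered by few cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Acciarri and Shumyatsky proved that if the $\gamma_j^*$-commutators of a finite group $G$ are covered by $m$ cyclic subgroups, then $\gamma_j^*(G)$ is cyclic modulo a normal subgroup $\Delta$ of $G$ of $m$-bounded order. Under the same hypothesis on $\delta_j^*$-commutators, with $j\geq2$, they proved that $\delta_j^*(G)$ itself has $m$-bounded order.

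We determine how these bounds grow. There is an absolute constant $C$ such that one can take $|\Delta|\leq m^{C\log m}$ in the first case, while $|\delta_j^*(G)|\leq m^{C^j\log m}$ in the second. For each $j\geq2$ both estimates are best possible up to the constant in the exponent. For commutators of elements of coprime orders we also find the constant: the optimal bound for $|\Delta|$ is $m^{(1/8+o(1))\log_3m}$.
\end{abstract}

\maketitle

\section{Introduction}
By an observation of Baer, a group which is a union of finitely many cyclic subgroups is finite or cyclic. Similar conclusions hold when only a set of commutators is covered. Fern\'andez-Alcober and Shumyatsky \cite{FS} showed that $G'$ is finite or cyclic if finitely many cyclic subgroups cover the commutators of $G$. Cutolo and Nicotera \cite{CN} showed that $\gamma_j(G)$ is finite-by-cyclic if finitely many cyclic subgroups cover the values of the word $\gamma_j$.

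This paper is concerned with the coprime commutators of Shumyatsky \cite{forum}. Let $G$ be a finite group. All its elements count as $\gamma_1^*$-commutators and as $\delta_0^*$-commutators. Suppose that $a,b\in G$ have coprime orders. Then $[a,b]$ is a $\gamma_{j+1}^*$-commutator if $a$ is a power of a $\gamma_j^*$-commutator, and it is a $\delta_{j+1}^*$-commutator if both $a$ and $b$ are powers of $\delta_j^*$-commutators. The subgroups generated by the $\gamma_j^*$- and the $\delta_j^*$-commutators are written $\gamma_j^*(G)$ and $\delta_j^*(G)$. By \cite{forum}, $\gamma_j^*(G)$ is the nilpotent residual $\gamma_\infty(G)$ for $j\geq2$, and $\delta_j^*(G)=\gamma_\infty(\delta_{j-1}^*(G))$ for $j\geq1$.

Acciarri, Shumyatsky and Thillaisundaram \cite{AST} bounded the orders of these subgroups in terms of the number of the corresponding commutators. Acciarri and Shumyatsky \cite{AS} then treated coverings by $m$ cyclic subgroups. They showed that $\gamma_j^*(G)$ is cyclic modulo a normal subgroup of $m$-bounded order, and that $\delta_j^*(G)$ has $m$-bounded order when $j\geq2$. The first result was applied to ordinary commutators in \cite{FMS}, and a version for countable coverings in profinite groups appeared recently in \cite{AS2}. These theorems are qualitative, and we know of no earlier estimate for the bounding functions. We prove the following.

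\begin{theorem}\label{gammathm}
There is an absolute constant $C$ with the following property. Let $j\geq1$ and let $G$ be a finite group whose $\gamma_j^*$-commutators are covered by $m$ cyclic subgroups. Then $G$ has a normal subgroup $\Delta\leq\gamma_j^*(G)$ such that $\gamma_j^*(G)/\Delta$ is cyclic and
$$|\Delta|\leq m^{C\log m}.$$
If $j=1$, one can take $|\Delta|\leq m^{12}$.
\end{theorem}

\begin{theorem}\label{deltathm}
There is an absolute constant $C$ such that if $j\geq2$ and the $\delta_j^*$-commutators of a finite group $G$ are covered by $m$ cyclic subgroups, then $|\delta_j^*(G)|\leq m^{C^j\log m}$.
\end{theorem}

For every $j\geq2$ the factor $\log m$ in both theorems is of the right order (see Section \ref{examples}). It is then natural to ask for the constant. We find it in the basic case of $\gamma_2^*$-commutators, that is, of all commutators of elements of coprime orders.

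\begin{theorem}\label{sharpthm}
Let $f(m)$ be the least integer such that every finite group $G$ whose $\gamma_2^*$-commutators are covered by $m$ cyclic subgroups has a normal subgroup $\Delta\leq\gamma_\infty(G)$ of order at most $f(m)$ with $\gamma_\infty(G)/\Delta$ cyclic. Then, as $m\to\infty$,
$$f(m)=m^{(\frac18+o(1))\log_3m}.$$
\end{theorem}

This also gives the sharp form of the result of \cite{AST} for these commutators.

\begin{corollary}\label{cor}
The largest order of $\gamma_\infty(G)$, for a finite group $G$ having at most $m$ commutators of elements of coprime orders, is $m^{(\frac18+o(1))\log_3m}$.
\end{corollary}

We do not determine the best constants for the other commutators. For $\gamma_j^*$ with $j\geq3$ we show that the constant is strictly larger than in Theorem \ref{sharpthm}. We also leave open whether $C^j$ can be replaced by $C$ in Theorem \ref{deltathm}; the unspecified bound in \cite{AS} does not depend on $j$.

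Bounds of the shape $n^{O(\log n)}$ are familiar for the derived subgroup of a group whose conjugacy classes have size at most $n$ \cite{VL,NVL,SS,GM}. From that subject we take the ideas of treating central and noncentral chief factors separately and of averaging dimensions of fixed spaces. Our proofs depend on the classification of finite simple groups.

Groups are finite unless stated otherwise, and $\log$ means $\log_2$. We write $L=\log m$. In estimates we assume $m\geq4$, which is harmless.

\section{Preliminaries}
Let $w$ be $\gamma_j^*$ with $j\geq2$ or $\delta_j^*$ with $j\geq1$, and put $D=w(G)$. By an \emph{actor} we mean any element of $G$ in the first case, and any power of a $\delta_{j-1}^*$-commutator in the second. The actors generate a normal subgroup $E$, and $D=\gamma_\infty(E)$. Actors and $w$-commutators can be lifted from quotients, so our covering hypothesis passes to sections. Every $\delta_{j+1}^*$-commutator is a $\delta_j^*$-commutator. We use these facts from \cite{forum}, and the standard properties of coprime action, without further mention. For an abelian group $A$ put $\beta(A)=|A|/\exp A$.

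\begin{lemma}\label{basic}
Suppose that the $w$-commutators of $G$ are covered by $m$ cyclic subgroups.
\begin{itemize}
\item[(1)] If an actor $y$ normalizes a nilpotent subgroup $P$ of order coprime to $|y|$, then $|P:C_P(y)|\leq m\exp P$. If $P$ is abelian, then $[P,y]$ consists of $w$-commutators.
\item[(2)] Let $z$ be a power of a $w$-commutator. Then $\langle z\rangle$ has at most $m$ conjugates. If $M_1,\dots,M_k$ are some of the abelian factors of a chief series of a subgroup containing $z$, and $M_i$ is a $p_i$-group, then $\prod_i|[M_i,z]|/(p_i,|z|)\leq m$.
\item[(3)] Every abelian group $A$ has a characteristic subgroup of order at most $\beta(A)^2$ with cyclic quotient. If $A$ is covered by $m$ cyclic subgroups, then $\beta(A)\leq m$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For $g\in P$ the element $[g,y,\dots,y]$, with $j$ copies of $y$, is a $w$-commutator. Multiplying $g$ by $v\in Z(P)$ multiplies this element by $[v,y,\dots,y]$, which ranges over $[Z(P),y]$. By induction on the class, $P$ contains at least $|P:C_P(y)|$ such commutators.

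(2) A cyclic group has at most one subgroup of order $|z|$. If $M$ is a normal elementary abelian $p$-subgroup, then $\langle z\rangle$ has at least $|[M,z]|/|\langle z\rangle\cap M|$ conjugates under $M$, and they coincide modulo $M$. Now use induction along the series.

(3) In each Sylow subgroup take the elements whose order divides the second largest invariant. This gives the characteristic subgroup. Further, $A$ has at least $|A|\prod_{p\mid|A|}(1-1/p)$ elements of order $\exp A$, and a cyclic subgroup contains at most $\exp A\prod_{p\mid|A|}(1-1/p)$ of them.
\end{proof}

Sharper versions of the second part of the next lemma can be found in \cite{KT}.

\begin{lemma}\label{hall}
Let $P$ be a $p$-group of class at most $p^\sigma$.
\begin{itemize}
\item[(1)] If $N$ is normal in $P$ and $t\geq\sigma$, then $[N,P^{p^t}]\leq N^{p^{t-\sigma}}$.
\item[(2)] If $P^{p^t}\leq Z(P)$, then $\exp P'\leq p^{t+\sigma}$.
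\end{itemize}
\end{lemma}
\begin{proof}
For normal subgroups $M,N$ the collection formula gives
$$[M^{p^k},N]\equiv[M,N]^{p^k}\quad\text{modulo}\quad\textstyle\prod_{l=1}^k[N,{}_{p^l}M]^{p^{k-l}}$$
(see \cite[Theorem 2.4]{FGJ}). Taking $M=P$ we get (1). For (2) take $M=\gamma_i(P)$, $N=P$ and $k=t+r$. Induction on $r$ shows that $\gamma_{i+1}(P)^{p^{t+r}}=1$ whenever $ip^r\geq p^\sigma$.
\end{proof}

Let $H=O^p(H)$. A \emph{layer} of $H$ is a normal $p$-subgroup $N=[N,H]$ such that $M=N/(N\cap Z(H))$ is a chief factor. The module $M$, which is nontrivial, is the \emph{type} of $N$. Since hypercentral $p$-subgroups of $H$ are central, a minimal noncentral normal $p$-subgroup is a layer. We write $M^*$ for the dual module and $q_M=|\End_H(M)|$.

\begin{lemma}\label{layer}
Let $N$ be a layer of type $M$, and let $R$ be a normal subgroup of $H$ with $N\leq R\leq C_H(M)$.
\begin{itemize}
\item[(1)] $[N,R]$ is elementary abelian of order at most $|\Hom_H(R,M^*)|$, and $[N,R]=[x,R]$ for each $x\in N\setminus Z(H)$.
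\item[(2)] $|N'|\leq q_M$ and $N/N'$ is elementary abelian.
\item[(3)] $|N:[N,R]|\leq|M|\,|H^1(H/R,M^*)|$. This is at most $|M|^2$ if $R=C_H(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Z=N\cap Z(H)$. Commutation is a bimultiplicative map $M\times R\to Z$. Composing it with a nonzero linear functional on $[N,R]$ gives a nonzero, hence surjective, $H$-homomorphism $R\to M^*$. This proves (1), and the case $R=N$ gives $|N'|\leq q_M$. The $p$th power map $N/N'\to Z/N'$ is trivial because $N=[N,H]$. Finally, the $\F_p[H/R]$-module $N/[N,R]$ has no nonzero trivial quotient, so the dual of $Z/[N,R]$ embeds in $H^1(H/R,M^*)$. The last claim is the theorem of Aschbacher and Guralnick \cite{AG} that $|H^1(X,V)|<|V|$ for a faithful irreducible $X$-module $V$.
\end{proof}

The following lemma replaces Hall's theorem in insoluble groups.

\begin{lemma}\label{pisub}
For every simple group $S$, abelian or not, choose a prime divisor $r(S)$ of $|S|$. Given a set of primes $\pi$, every group $G$ has a $\pi$-subgroup $A$ such that $(A\cap U)V/V$ contains a Sylow $r(S)$-subgroup of $U/V$ whenever $U/V\cong S^k$ is a chief factor with $r(S)\in\pi$.

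Consequently, if $K\trianglelefteq H\trianglelefteq G$ and $H/K$ has a composition factor $S$ with $r(S)\in\pi$, then $r(S)$ divides $|A\cap H:A\cap K|$.
\end{lemma}
\begin{proof}
Let $N\cong S^k$ be a minimal normal subgroup and let $B/N$ be the subgroup of $G/N$ given by induction. Let $T$ be a Sylow $r(S)$-subgroup of $N$ if $r(S)\in\pi$, and $T=1$ otherwise. Put $O=O_\pi(N_B(T))$. By the Frattini argument we can choose $A$ minimal subject to $O\leq A\leq N_B(T)$ and $AN=B$. Then $(A\cap N)O/O\leq\Phi(A/O)$, so $A$ is a $\pi$-group.

Let $U/V$ be a chief factor. If $N\leq V$, induction applies. If $U=V\times N$, we use $T\leq A$. Otherwise $U\cap N=1$. Then $B\cap U$ is a normal $\pi$-subgroup of $B$ centralizing $N$, so it lies in $O$, and induction applies to $UN/VN$. For the last claim, project a $G$-chief series of $H$ to $H/K$.
\end{proof}

The use of minimal simple groups in the next proof follows \cite[Theorem 2.4]{forum}.

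\begin{lemma}\label{simple}
There is an absolute constant $c>0$ with the following property. Every direct product $T$ of nonabelian simple groups contains a $2$-element $u$ and an element $v$ of odd order, both powers of $w$-commutators of $T$ and without trivial coordinates, such that $\langle u\rangle$ has at least $|T|^c$ conjugates.
\end{lemma}
\begin{proof}
Let $\mathcal A_0$ and $\mathcal B_0$ be the sets of $2$-elements and $2'$-elements of a group. Let $\mathcal A_{k+1}$ and $\mathcal B_{k+1}$ consist of the $2$-parts and the $2'$-parts of the elements $[a,b]$ with $a\in\mathcal A_k$, $b\in\mathcal B_k$. The members of $\mathcal A_k\cup\mathcal B_k$ are powers of $\delta_k^*$-commutators and of $\gamma_{k+1}^*$-commutators. These sets are compatible with direct products and epimorphisms, so it suffices to find $u\in\mathcal A_k$ and $v\in\mathcal B_k$ when $T$ is simple.

By Thompson \cite{Th}, $T$ has a section isomorphic to $\mathrm{PSL}_2(2^r)$, $\mathrm{Sz}(2^r)$, $\mathrm{PSL}_2(r)$, $\mathrm{PSL}_3(3)$ or $\mathrm{PSL}_2(3^r)$, where $r$ is a prime, odd in the last case. Each of these groups has one class of involutions. We claim that it has an element $y$ of odd order, inverted by an involution, such that $[t,y]$ is an involution for some involution $t$. In the first two cases take $y$ of order $2^r-1$, and in the next two take $y$ of order $3$ in a subgroup $\Alt(4)$. In the last case put $q=3^r$. The equation $\xi^2+\eta^2=-1$ has $q+1$ solutions in $\F_q$, all with $\xi\neq0$, and one of $\pm\xi$ is a square. So there is $\lambda\neq0,\pm1$ with $-(\lambda^2+\lambda^{-2})$ a square. Take $y=\mathrm{diag}(\lambda,\lambda^{-1})$. If $t\in\mathrm{SL}_2(q)$ has diagonal $(a,-a)$, then $[t,y]$ has trace $\lambda^2+\lambda^{-2}+a^2(\lambda-\lambda^{-1})^2$, which is zero for suitable $a$. This proves the claim.

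By induction on $k$, in each of these groups $\mathcal A_k$ contains all involutions and $\mathcal B_k$ contains $\langle y\rangle$. Hence $\mathcal A_k$ and $\mathcal B_k$ are nontrivial in $T$. If $T$ has bounded order or bounded Lie rank, all its proper subgroups have index at least $|T|^c$ and we are done. Otherwise either $T=\Alt(n)$, or $T$ is classical and contains a central quotient of $\mathrm{SL}_n(q)$ with $|T|\leq q^{O(n^2)}$. Here $n$ is large. Let $\Alt(5)$ permute the points, or the basis vectors, with $l=\lfloor n/5\rfloor$ natural orbits, and let $u$ be one of its involutions. In the first case $u$ has $n!/(2^{2l}(2l)!(n-4l)!)$ conjugates. In the second $u-1$ has rank $2l$, so $u$ has at least $q^{2l(n-2l)}$ conjugates.
\end{proof}

The last two lemmas of this section are needed only for Theorem \ref{sharpthm}. They will allow us to count commutators instead of cyclic subgroups without affecting the leading term. See \cite{DDMS} for the standard facts on powerful and $p$-adic analytic groups.

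\begin{lemma}\label{padic}
Let $\Gamma=Q\langle\alpha\rangle$ be a closed subgroup of $\mathrm{GL}_d(\mathbb Z_p)$, where $\alpha$ has finite order prime to $p$ and $Q=[Q,\alpha]$ is a normal pro-$p$ subgroup with Lie algebra $\mathfrak g$. Let $V=\mathbb Q_p^d$. If $V=[V,\Gamma]$ and both $[V,\alpha]$ and $[\mathfrak g,\alpha]$ have dimension at most $\nu$, then $d$ is $(p,\nu)$-bounded.
\end{lemma}
\begin{proof}
The group $Q$ is generated by the elements $x=[y,\alpha]$, and for these $x-1$ has rank at most $2\nu$. So it suffices to bound the rank of $Q/\Phi(Q)$.

Extend scalars to $\overline{\mathbb Q}_p$ and let $S$ be a nontrivial $\Gamma$-composition factor of $V$. Since $\alpha$ acts nontrivially on $S$, there are at most $\nu$ such factors. If $S$ is reducible for $Q$, then $\alpha$ permutes its components cyclically and $\dim S\leq2\nu$.

Suppose that $S$ is irreducible for $Q$ but not for $\mathfrak g$. Then $Q$ has open normal subgroups $Q_1<Q_2$, with $|Q_2:Q_1|=p$, such that $S$ is irreducible for $Q_2$ but not for $Q_1$. So $S$ is a sum of $p$ nonisomorphic $Q_1$-modules. Some generator $x$ permutes them cyclically, whence $\dim S\leq4\nu$.

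Suppose that $S$ is irreducible for $\mathfrak g$. The space $\mathfrak m=[\mathfrak g,\alpha]$ is spanned by at most $\nu$ operators of rank at most $2\nu$. Since $\mathfrak g=C_{\mathfrak g}(\alpha)\oplus\mathfrak m$ and $C_{\mathfrak g}(\alpha)$ normalizes $\mathfrak m$, the subspace $S\mathfrak m$ is a $\mathfrak g$-submodule. So either $\dim S\leq2\nu^2$ or $S\mathfrak m=0$. In the latter case $\alpha$ and all its conjugates commute with $\mathfrak g$ on $S$, and $\dim S=1$.

Let $U$ be the kernel of the action of $Q$ on the composition factors. We have shown that $Q/U$ is linear over $\mathbb Q_p$ of bounded degree, so it has bounded rank. The unipotent group $U$ has an $\alpha$-invariant series with torsion-free abelian factors $U_i$, and the ranks of the $[U_i,\alpha]$ add up to at most $\dim\mathfrak m\leq\nu$. As $\alpha$ has no nontrivial fixed points on $Q/\Phi(Q)$, the image of $U$ there has rank at most $\nu$.
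\end{proof}

\begin{lemma}\label{deep}
Fix a prime $p$, an integer $e$ prime to $p$, and $\varepsilon>0$. Let $P=[P,\alpha]$ be a $p$-group, where $\alpha$ is an automorphism with $\alpha^e=1$. Suppose that $|P:C_P(\alpha)|$ and $\exp P$ are at most $p^\lambda$ and that the class of $P$ is at most $\lambda^2$. Then, as $\lambda\to\infty$, the subgroup $P^{p^{\lceil\varepsilon\lambda\rceil}}$ has order $p^{O(\lambda)}$.
\end{lemma}
\begin{proof}
Put $\Gamma=P\langle\alpha\rangle$, $t=\lceil\varepsilon\lambda/12\rceil$ and $\nu=\lceil24/\varepsilon\rceil$. We claim that for large $\lambda$ the rank of $p^{2t}A$ is bounded whenever $A=[A,\Gamma]$ is a $\Gamma$-invariant abelian section of $P$, written additively.

Otherwise there is a sequence of examples in which $\lambda$ and this rank tend to infinity. Replace $A$ by $p^tA$. Then $[A,\alpha]$ has rank at most $\lambda/t\leq\nu$, and the rank of $p^tA$ tends to infinity. Fix $r$. Since $A$ is the sum of the conjugates of $[A,\alpha]$, there is a subgroup $\Gamma_0$, generated by $\alpha$ and $r$ of its conjugates, such that for $B=[A,\Gamma_0]$ the rank of $p^tB$ is at least $r$. Note that $B=[B,\Gamma_0]$ has rank at most $(r+1)\nu$, and that $\Gamma_0=Q\langle\alpha\rangle$ with $Q=[Q,\alpha]\leq P$.

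As $B$ has boundedly many invariants, we can choose $s\in[t/2,t]$ and $l\to\infty$ such that $W=p^sB/p^{s+l}B$ is free over $\mathbb Z/p^l\mathbb Z$, of rank $d\geq r$. Pass to a subsequence along which $d$ is constant and the matrices of the $r+1$ generators on $W$ converge $p$-adically. The limits generate a closed subgroup $Q_\infty\langle\alpha\rangle$ of $\mathrm{GL}_d(\mathbb Z_p)$, which modulo any fixed power of $p$ eventually agrees with the image of $\Gamma_0$. It satisfies all hypotheses of Lemma \ref{padic}, except possibly that on $[\mathfrak g,\alpha]$. We now verify this one.

For a large fixed $k_0$, the $k_0$th congruence factor $X\leq\End(\F_p^d)$ of $Q_\infty$ satisfies $\dim[X,\alpha]=\dim[\mathfrak g,\alpha]$. Choose a fixed $c$ such that $Q^{p^c}$ centralizes $B/p^2B$, and put $k=k_0+c$. For $0\leq i\leq s$ let $K_i$ consist of the elements of $Q$ centralizing both $B/p^2B$ and $p^{s-i}B/p^{s+k}B$. Define
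$$\theta_i:K_i\to\Hom(B,p^{s+k}B/p^{s+k+1}B),\qquad\theta_i(g):b\mapsto p^{s-i}b(g-1).$$
Using $B(g-1)\leq p^2B$, we see that $\theta_i$ is an $\alpha$-equivariant homomorphism. For $i<s$ it is trivial on $K_{i+1}$, and for $g\in K_i$ the binomial formula gives $g^p\in K_{i+1}$ and $\theta_{i+1}(g^p)=\theta_i(g)$. Far enough along the sequence, taking $p^c$th powers shows that $\theta_0(K_0)$ contains a copy of $X$. So each of the $s$ factors $K_i/K_{i+1}$ has $X$ as an $\alpha$-invariant section. Hence $s\dim[X,\alpha]\leq\lambda$ and $\dim[\mathfrak g,\alpha]\leq\nu$. Lemma \ref{padic} now bounds $d$ independently of $r$. This contradiction proves the claim.

For large $\lambda$, Lemma \ref{hall} applies to $P$ with $\sigma=t$. Let $Y=P^{p^{4t}}$ and let $V$ be the normal closure of $[Y,\alpha]$. Then $V'\leq V^{p^{3t}}$, so $V$ is powerful. By the claim applied to $V/V'$, the powerful group $V^{p^{2t}}$ has boundedly many generators. Hence its order is $p^{O(\lambda)}$. The normal section $Y/V$ is centralized by $\alpha$, and therefore by $P$. So $\exp(P'V/V)\leq p^{5t}$. Moreover $Y\leq P'V$, because $\alpha$ has no nontrivial fixed points on $P/P'V$. Thus $P^{p^{11t}}\leq V^{p^{2t}}$, and the lemma follows.
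\end{proof}

\section{Theorems \ref{gammathm} and \ref{deltathm}}
In this section $w$ is $\gamma_j^*$ or $\delta_j^*$ with $j\geq2$, and the $w$-commutators of $G$ are covered by $m$ cyclic subgroups. The letter $c$ denotes positive constants. For $w=\gamma_j^*$ these, and all implied constants, are absolute. For $w=\delta_j^*$ the implied constants and $1/c$ are at most $C^j$. The dependence on $j$ enters only through the next lemma, which holds also for $w=\delta_1^*$.

\begin{lemma}\label{random}
\begin{itemize}
\item[(1)] There is a random pair $(\pi,y)$, where $\pi$ is a set of primes and the actor $y$ is a $\pi$-element, such that $\Pr(p\notin\pi,\ y\notin J)\geq c$ whenever $p$ is a prime and $D\leq J<O^p(E)$.
\item[(2)] There is a random $w$-commutator $x$ such that $\Pr(x\notin K)\geq c$ for every normal subgroup $K$ of prime index in $D$.
\end{itemize}
\end{lemma}
\begin{proof}
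Take a random actor $y_0$ which avoids each normal subgroup of prime index in $E$ with probability at least $c_0$. For $\gamma_j^*$ and $\delta_1^*$ we take $y_0$ uniform in $G$. For $\delta_j^*$ with $j\geq2$ we use (2) for $\delta_{j-1}^*$. Put each prime in $\pi$ independently with probability $1/2$, and let $y$ be the $\pi$-part of $y_0$. As $E/D$ is nilpotent, $J$ lies in a normal subgroup of $E$ of prime index $r\neq p$. Since $r\in\pi$ and $p\notin\pi$ with probability $1/4$, claim (1) holds with $c=c_0/4$.

For (2) we may assume that $D$ is abelian. Let $x=[g,y]$ with $g$ uniform in $O_{\pi'}(D)$, and let $K$ be the kernel of $\chi:D\to\F_p$. We have $O_p(D)=[O_p(D),O^p(E)]$, so the stabilizer $J$ of $\chi$ in $O^p(E)$ is proper. If $p\notin\pi$ and $y\notin J$, then $\chi(x)\neq0$ for at least half of the $g$. So (2) holds with $c=c_0/8$.
\end{proof}

\begin{lemma}\label{support}
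Let $V=[V,O^p(E)]$ be an $\F_pG$-module centralized by $D$. With $(\pi,y)$ as above, put $s=\dim[V,y]$ if $p\notin\pi$, and $s=0$ otherwise. Then
$$\Ex s\geq c\dim V\qquad\text{and}\qquad\Ex\max(s-1,0)\geq c(\dim V-1).$$
\end{lemma}
\begin{proof}
The nilpotent $p'$-group $O^p(E)/D$ acts monomially on $V\otimes\overline\F_p$, and every basis vector has a proper stabilizer. If a monomial matrix $y$ moves $k$ basis vectors, then $y-1$ has rank at least $k/2$. This gives the first inequality.

If $w=\delta_j^*$, then $y\in G'$ has determinant $1$. So $s\neq1$ and the second inequality follows. Let $w=\gamma_j^*$. In view of the first inequality it suffices to bound $\Pr(s\geq2)$ from below when $\dim V\geq2$. With probability at least $1/8$ we have $p\notin\pi$ and $\dim[V,Q]\geq2$, where $Q$ is the Hall $\pi$-subgroup of $G/D$. Given $\pi$, the image of $y$ is uniform in $Q$. For independent uniform $y_1,y_2\in Q$, the space $[V,y_1]+[V,y_2]$ has dimension at least $2$ with probability at least $1/4$. If this happens and both summands are lines, then by complete reducibility $y_1$ and $y_2$ fix different hyperplanes, so $\dim[V,y_1y_2^{-1}]=2$. As $y_1y_2^{-1}$ is also uniform, $\Pr(s\geq2)\geq1/96$.
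\end{proof}

\begin{lemma}\label{abel}
$\beta(D/D')\leq m^{O(1)}$. If $G$ has at most $m$ $w$-commutators, then $|D/D'|\leq m^{O(1)}$.
\end{lemma}
\begin{proof}
Assume that $D$ is abelian. The subgroup $U=[O_{\pi'}(D),y]$ consists of $w$-commutators, so $\beta(U)\leq m$. Let $V$ range over the nontrivial factors $O_p(D)^{p^i}/O_p(D)^{p^{i+1}}$, and let $s_V$ be as in Lemma \ref{support}. Then
$$\log\beta(D)=\sum_V(\dim V-1)\log p,\qquad\log\beta(U)=\sum_V\max(s_V-1,0)\log p.$$
Taking expectations gives the first claim. The second follows in the same way from $|U|\leq m$.
\end{proof}

Fix a chief series of $G$ through $D$, and let $V$ be a factor below $D$ which is a $p$-group. We say that $V$ is of the \emph{first kind} if $[V,D]\neq1$, and of the \emph{second kind} if $[V,D]=1\neq[V,O^p(E)]$. Write $V$ as a direct sum of irreducible $O^p(E)$-modules $M$. We call these its \emph{constituents}.

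\begin{lemma}\label{first}
We have $\sum\log q_M=O(L)$, where the sum is over the constituents of all factors of the first kind. Likewise $\sum\log(\exp M)=O(L)$, where the sum is over the noncentral abelian factors $M$ of a chief series of $D$.
\end{lemma}
\begin{proof}
Put $D_2=\gamma_\infty(D)$. It is generated by the $\gamma_j^*$-commutators of $D$, respectively the $\delta_{j+1}^*$-commutators of $G$, and these are $w$-commutators. Take the elements given by Lemma \ref{random}(2) for $D$ and for $D_2$, and replace them by their $\pi$-parts for an independent uniformly random set of primes $\pi$. Take also the elements $u,v$ of Lemma \ref{simple} in the largest quotient of $D_2$ which is a product of nonabelian simple groups. Lift them to a $2$-element and a $2'$-element which are powers of $w$-commutators. Let $z$ be one of these four elements, chosen at random.

Let $M$ occur in either sum and have exponent $p$. The group $D/C_D(M)$ is not a $p$-group. So either it has a quotient of prime order different from $p$, or $D_2/C_{D_2}(M)$ has a simple quotient of order different from $p$. Hence with probability at least $c$ the element $z$ is a $p'$-element acting nontrivially on $M$. In that case $[M,z]$ is a nonzero space over the endomorphism field of $M$. Now take expectations in Lemma \ref{basic}(2).
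\end{proof}

Let $l(X)$ be the greatest length of a chain of subgroups of $X$.

\begin{lemma}\label{nonab}
Let $S$ range over the nonabelian composition factors of $D$, with multiplicities. Then $\sum\log|S|=O(L\log L)$ and $\sum l(S)=O(L)$. The product of the primes dividing some $|S|$ is at most $m^{O(1)}$.
\end{lemma}
\begin{proof}
Let $T$ be the socle of the quotient of $D$ by its soluble radical. By Lemmas \ref{simple} and \ref{basic}(2), $|T|\leq m^{O(1)}$. So $T$ has $k=O(L)$ simple factors. Since outer automorphism groups of simple groups are soluble, the remaining $S$ are composition factors of a subgroup of $\Sym(k)$. Now $l$ is additive over composition factors, $l(\Sym(k))\leq3k/2$ by \cite{CST}, and the product of the primes up to $k$ is at most $4^k$.
\end{proof}

As in \cite{AS}, we consider the intersection $K$ of the subgroups $N_D(\langle x\rangle)$ over all $w$-commutators $x$. It is normal in $G$, and $D/K$ embeds in a direct power of $\Sym(m)$. Since cyclic groups have abelian automorphism groups, $K'\leq Z(D)$. In particular $K$ is nilpotent of class at most $2$. Let $\varpi$ be the set of prime divisors of $|D'|$.

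\begin{lemma}\label{gen}
$\sum_{p\in\varpi}\log p=O(L)$, and hence $|\varpi|=O(L/\log L)$. The product of the orders of the factors of the first kind is at most $2^{O(L^2)}$.
\end{lemma}
\begin{proof}
If $p\in\varpi$ divides the order of no noncentral chief factor of $D$, then $D$ is $p$-nilpotent with nonabelian Sylow $p$-subgroups. So $p$ divides $\beta(D/D')$. The first claim therefore follows from Lemmas \ref{abel}--\ref{nonab}.

We show that $D$ is generated modulo its Fitting subgroup $F(D)$ by $O(L)$ $w$-commutators. As $K\leq F(D)$, the primes dividing $|D/F(D)|$ are at most $m$. By Lemma \ref{abel}, $D/F(D)$ has at most $m^{O(1)}$ normal subgroups of prime index. Hence, with positive probability, $O(L)$ independent copies of the element of Lemma \ref{random}(2) generate $D$ modulo $D'F(D)$. Now descend a chief series of $D$ from $D'F(D)$ to $F(D)$. A central factor is a Frattini factor and requires no new generator. A noncentral abelian factor requires at most one, since its complements are maximal subgroups. A nonabelian factor $X$ requires at most $l(X)$. By Lemmas \ref{first} and \ref{nonab} we end with generators $x_1,\dots,x_d$, where $d=O(L)$.

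For every noncentral abelian chief factor $M$ of $D$ we have $M=\prod_i[M,x_i]$. For each $i$, Lemmas \ref{basic}(2) and \ref{first} give $\sum_M\log|[M,x_i]|=O(L)$. The result follows.
\end{proof}

\begin{lemma}\label{expo}
For every prime $p$ there is a normal $p$-subgroup $Y_p\leq D$ of $G$ such that both $|Y_p\cap D'|$ and the exponent of a Sylow $p$-subgroup of $D/Y_p$ are at most $m^{O(1)}$.
\end{lemma}
\begin{proof}
We may assume that the covering subgroups $C_1,\dots,C_m$ are generated by $w$-commutators. Then they generate $D$ and are normalized by $K$. Use bars for images modulo $K'$, and let $K_p=O_p(K)$. The group $\bar K_p$ centralizes $\bar C_i\cap\bar K$ and $\bar C_i/(\bar C_i\cap\bar K)$, and the order of the latter group has $p$-part at most $m$. So $\bar K_p$ induces at most $m$ automorphisms on each $\bar C_i$. Thus $\bar K_p/(\bar K_p\cap Z(\bar D))$ has exponent at most $m$ and order at most $m^m$.

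Let $P$ be a Sylow $p$-subgroup of $\bar D$. The $p$-subgroups of $\Sym(m)$ have exponent and class at most $m$. Hence $P/(P\cap Z(\bar D))$ has exponent at most $m^2$, the class of $P$ is at most $m^{O(1)}$, and $P$ is central if $p>m$. By Lemma \ref{hall}(2), $\exp P'\leq m^{O(1)}$. By transfer, $P\cap Z(\bar D)\cap\bar D'\leq P'$. So $P\cap\bar D'$ has exponent at most $m^{O(1)}$.

Combining this with Lemma \ref{abel}, we find a power $n\leq m^{O(1)}$ of $p$ such that $(P\cap\bar D')^n=1$ and $\bar K_p^n$ is cyclic. Since $K_p'$ is a quotient of the exterior square of $\bar K_p$, its exponent divides $n$. Therefore the $p$-elements of $D'$ have order at most $n^2$. Also, $g\mapsto g^{2n}$ is an endomorphism of $K_p$ which is trivial on $K_p'$. It follows that $Y_p=K_p^{2n^2}$ is cyclic, and it has the required properties.
\end{proof}

\begin{lemma}\label{second}
If the Sylow $p$-subgroups of $D$ have exponent at most $m^{O(1)}$, then the product of the orders of the $p$-factors of the second kind is at most $m^{O(1)}$.
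\end{lemma}
\begin{proof}
Let $V$ be the direct sum of these factors. By Lemma \ref{support}, some actor $y$ of order prime to $p$ satisfies $|[V,y]|\geq|V|^c$. Let $P$ be a Sylow $p$-subgroup of $D$. Since $G=DN_G(P)$, we can choose such a $y$ in $N_G(P)$. Then $|[V,y]|\leq|P:C_P(y)|\leq m\exp P$.
\end{proof}

We are now in a position to prove the first two theorems.

\begin{proof}[Proof of Theorems \ref{gammathm} and \ref{deltathm}]
Let $j\geq2$. By Lemmas \ref{basic}(3) and \ref{abel}, $G$ has a normal subgroup $\Delta\leq D$ with $D/\Delta$ cyclic and $|\Delta|\leq m^{O(1)}|D'|$. If $w=\delta_j^*$, then $E\leq G'$ centralizes $D/\Delta$, so $E/\Delta$ is nilpotent and $\Delta=D$ (this is \cite[Lemma 2.4]{AS}).

Keep $\Delta$ and $\varpi$ as defined for the original group, and replace $G$ by its quotient over $\prod_{p\in\varpi}Y_p$. For $p\in\varpi$ the Sylow $p$-subgroups of $D$ now have exponent at most $m^{O(1)}$. By Lemmas \ref{gen} and \ref{expo},
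$$\log|\Delta|\leq\sum_{p\in\varpi}\log|D|_p+O(L^2/\log L).$$

Fix $p\in\varpi$ and put $H=O^p(E)$, so that $|H|_p=|D|_p$. Factor out a normal subgroup $N$ of $H$ which is minimal subject to not being a central $p$-subgroup, and repeat until the group is trivial. At each stage $N$ is a $p'$-group, or a perfect central extension of a nonabelian chief factor, or a layer. The types $M$ of the layers are the constituents of the $p$-factors of the two kinds. The Schur multiplier of a simple group $S$ has order at most $|S|$. So Lemmas \ref{layer} and \ref{nonab} give
\begin{equation}\label{main}
\log|\Delta|\leq\sum_{p\in\varpi}\sum_N\bigl(\log|[N,C_H(M)]|+2\log|M|\bigr)+O(L^2/\log L),
\end{equation}
where $N$ ranges over the layers removed for the prime $p$. The terms $\log|M|$ add up to $O(L^2)$, by Lemmas \ref{gen} and \ref{second}.

For a nontrivial irreducible $\F_pH$-module $M$ define $\kappa(M)$ by
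$$|\Hom_H(C_H(M),M)|=q_M^{\kappa(M)}.$$
Then $M^{\kappa(M)}$ is a quotient of $C_H(M)$, and Lemma \ref{layer} gives
\begin{equation}\label{cost}
\log|[N,C_H(M)]|\leq\kappa(M^*)\log q_M.
\end{equation}
If $D$ centralizes $M$, then $\kappa(M)$ is at most the rank of $O_p(D/D')$, because $H/D$ is a $p'$-group. Otherwise $\kappa(M)$ is at most the number of constituents of $p$-factors of the first kind. Let $\kappa_p$ be the largest $\kappa(M)$. Lemmas \ref{abel}, \ref{first}, \ref{gen} and \ref{second} show that
\begin{equation}\label{sums}
\sum_{p\in\varpi}\kappa_p\log p=O(L),\qquad\sum_N\log q_M=O(L)\quad\text{for each }p\in\varpi.
\end{equation}
Hence $\log|\Delta|=O(L^2)$, as required.

It remains to treat $\gamma_1^*$. Here $G$ has a cyclic subgroup of index at most $m$. Lucchini's theorem \cite{Luc} states that the core of a cyclic subgroup of index $k$ has index at most $k^2$. So $G$ has a cyclic normal subgroup $X$ of index $n\leq m^2$. Let $g\in G$ and $X_0=N_X(\langle g\rangle)$. Then $|X:X_0|\leq m$ and $g$ centralizes $[X_0,g]$, so $[X_0,g]^n=[X_0,g^n]=1$. Thus $|[X,g]|\leq m^3$. For each Sylow subgroup $X_p$ of $X$, at least half of the $g$ satisfy $[X_p,g]=[X_p,G]$. Averaging gives $|[X,G]|\leq m^6$. By transfer, the cyclic group $(X\cap G')/[X,G]$ has order at most $n$. So $|G'|\leq m^{10}$, and Lemma \ref{basic}(3) applied to $G/G'$ completes the proof.
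\end{proof}

\section{Theorem \ref{sharpthm}}
In this section $w=\gamma_2^*$, so $E=G$ and $D=\gamma_\infty(G)$. The $w$-commutators are covered by $m$ cyclic subgroups, and $m\to\infty$. We first show that the terms $\log|M|$ in \eqref{main} are negligible.

\begin{lemma}\label{poly}
If the Sylow $p$-subgroups of $D$ have exponent at most $m^{O(1)}$, then the product of the orders of the noncentral $p$-factors of a chief series of $G$ is at most $m^{O(1)}$.
\end{lemma}
\begin{proof}
A nonabelian simple group $S$ is generated by an involution and a Sylow $2$-subgroup \cite{Gur}, and also by an involution and an element of odd prime order \cite{King}. So there is a prime $r(S)\neq p$ such that $S$ is generated by two Sylow $r(S)$-subgroups. Let $A$ be the $p'$-subgroup given by Lemma \ref{pisub}.

Let $V$ be one of the factors, and let $U$ be a minimal normal subgroup of $G/C_G(V)$. Then $V=[V,U]$ and $U$ is not a $p$-group, so $U$ lies in a subgroup generated by two conjugates of the image of $A$. Hence $\dim[V,A]\geq\frac12\dim V$. The Brauer character $\chi$ of $[V,A]$ has mean zero on $A$, and $\operatorname{Re}\chi(a)\geq\dim[V,A]-2\dim[V,a]$. So some $a\in A$ satisfies $\prod_V|[V,a]|\geq\prod_V|V|^{1/4}$.

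Descend a chief series from $G/D$, starting with $b=1$ and lifting $b$ to $p$-elements. At a $p$-factor $V$ all lifts are $p$-elements, and they give $|[V,a]|$ values of $[a,b]=a^{-1}a^b$. Keep one lift for each value. At any other factor keep just one lift. We obtain $\prod_V|[V,a]|$ distinct $w$-commutators, the leaves of a tree which branches only at $p$-factors. The leaves lying in a cyclic subgroup $X$ branch at a factor $V_1/V_2$ in at most $|X\cap V_1:X\cap V_2|$ ways. So $X$ contains at most $|X\cap D|_p\leq m^{O(1)}$ of them, and the lemma follows.
\end{proof}

The next two lemmas deal with the following special situation, to which the theorem will be reduced. An integer $h$ is fixed, and constants may depend on it. The group $G$ has a nilpotent normal subgroup $F$ of index at most $h$. Finally, $\varpi_0$ is a set of primes $p\leq h$ for which the Sylow $p$-subgroups of $D$ have exponent at most $m^h$.

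For $p\in\varpi_0$ put $P=P_p=[O_p(F),O^p(G)]$ and $H=O^p(G)/O_{p'}(F)$. We regard $P=[P,H]$ as a subgroup of $H$. The group $H/P$ has a central $p$-subgroup of index at most $h$ and no quotient of order $p$, so its order is bounded by Schur's theorem. In particular $\log|D|_p=\log|P|+O(1)$.

The subgroups $[P,a]$, for $p'$-elements $a\in H$, are normal in $P$ and generate it. There are boundedly many of them, since $[P,a]$ depends only on $aP$. By Lemma \ref{basic}(1), $|P:C_P(a)|\leq m^{h+1}$. So $P$ has $O(L)$ noncentral $H$-chief factors, and $\log|P|=O(L^2)$ by Lemma \ref{layer}. Apply Lemma \ref{deep} to each $[P,a]$. For every fixed $\eta>0$ we obtain a $G$-invariant subgroup of $P$, of order $2^{O_\eta(L)}$, modulo which $P$ has exponent at most $m^\eta$. Let $\eta$ tend to zero slowly and factor out these subgroups. This changes $\log|D|_p$ by $o(L^2)$, so we may assume that
$$\exp P_p=m^{o(1)}\qquad\text{for all }p\in\varpi_0.$$

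We denote Shannon entropy by $\Ent$. For $p'$-elements $a,a'$ let
$$\Ent_p(a,a')=\Ent\bigl((a^{-1})^u(a')^v\bigr),$$
where $u,v$ are independent and uniform in $P_p$. If $a$ is a $\pi$-element and $b$ a $\pi'$-element of $G$, then
\begin{equation}\label{entropy}
\sum_{p\in\varpi_0\setminus\pi}\Ent_p(a,a^b)+\sum_{p\in\varpi_0\cap\pi}\Ent_p(b^a,b)\leq L+o(L).
\end{equation}
Indeed, let $P_\pi$ and $P_{\pi'}$ be the Hall subgroups of $\prod_pP_p$. Consider the $w$-commutator $[(as)^u,(bt)^v]$, with $s,v\in P_\pi$ and $t,u\in P_{\pi'}$ independent and uniform. It lies in the coset $[a,b]\prod_pP_p$, which contains at most $m^{1+o(1)}$ $w$-commutators. Its components in the groups $P_p$ are independent, and their entropies are the terms of \eqref{entropy}.

Let $i=\{M,M^*\}$ range over the dual pairs of nontrivial irreducible $\F_pH$-modules, allowing $M\cong M^*$. Their number and orders are bounded, and $G$ permutes them. Put $q_i=q_M$. For a $p'$-element $a$ let $\epsilon_i(a)$ be $1$ if $a$ acts nontrivially on $M$, and $0$ otherwise. Let $v_i$ be the least $|[M,a]|$ with $\epsilon_i(a)=1$; it is a power of $q_i$. Define
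$$\mu_i=\begin{cases}\log v_i&\text{if }M\not\cong M^*,\\ \log p&\text{if }M\cong M^*\text{ and }q_i=p>2,\\ \frac{\sqrt3}2\log v_i&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{pgroup}
For each $p\in\varpi_0$ there are numbers $t_i\geq0$, constant on $G$-orbits, such that for all $p'$-elements $a,a'$ we have
\begin{itemize}
\item[(1)] $\log|P|\leq\frac18\sum_it_i^2\log q_i+o(L^2)$;
\item[(2)] $\Ent_p(a,a')\geq\frac12\sum_i(\epsilon_i(a)+\epsilon_i(a'))\mu_it_i-o(L)$;
\item[(3)] $\Ent_p(a,a)\geq\epsilon_i(a)t_i\log q_i-o(L)$ for each $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P/J=\bigoplus_MM^{k_M}$ be the largest quotient of $P$ which is a semisimple $\F_pH$-module. It has no trivial summands. Put $k_i=\max(k_M,k_{M^*})$.

We reduce $P$ to the trivial group by factoring out $O(L)$ layers, keeping the same notation in the quotients. In the first phase we remove layers inside $J$ until $J$ is central. In the second phase we take the pairs $i$ in turn and remove all layers of type $M$ and then all of type $M^*$, where $k_M\leq k_{M^*}$. The \emph{cost} of a layer $N$ of type $M$ is $\log|[N,P]|$. By Lemma \ref{layer} it equals $\log|N|-O(1)$, and it is at most $\log q_i$ times the current multiplicity of $M^*$ in $P/J$. Let $\ell_i\log q_i$ be the total cost of the layers with type in $i$. Then
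$$\log|P|=\sum_i\ell_i\log q_i+O(L).$$
If $k_i<\sqrt L$, then $\ell_i=o(L^2)$ and we set $t_i=0$. From now on we consider pairs with $k_i\geq\sqrt L$. Call a layer \emph{large} if its cost is at least $\log L$. The other layers cost $O(L\log L)$ altogether.

Let $x=(a^{-1})^u(a')^v$. For a normal subgroup $N\leq P$ of $H$ we have
$$\Ent(x)\geq\Ent(xN)+\Ent(x\mid uN,vN).$$
Call the last term the \emph{gain} of $N$. Thus $\Ent_p(a,a')$ is at least the sum of the gains of the subgroups successively removed.

Let $N$ be a layer with type in $i$, and put $\sigma=\frac12(\log|[M,a]|+\log|[M,a']|)$. To bound the gain of $N$ from below we may work modulo $N'$. Given $uN$ and $vN$, the element $x$ is then uniform on a set of size $|[N,a^u][N,(a')^v]|$. The two factors map isomorphically onto $[M,a]$ and $[M,a']$, so the gain is at least $\sigma$. If $1\neq z\in[N,a]$, then $z^u$ is uniform on $z[N,P]$ by Lemma \ref{layer}(1), and this coset has at most one element in $[N,(a')^v]$. Hence for a large layer the two factors meet trivially with probability $1-O(1/L)$, and the gain is at least $2\sigma-O(1/L)$.

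Fix $i$ and write $k,\ell,q$ for $k_i,\ell_i,q_i$. Let $f$ and $g$ be the numbers of large layers with type in $i$ in the first and the second phase, and let $\mathcal G_i$ be the total gain of the layers with type in $i$.

Suppose that $M\not\cong M^*$. The last $k$ layers have cost zero, so $\mathcal G_i\geq\sigma(k+2f+2g)-O(1)$. Also $\ell\leq k(f+g)+O(L\log L)$. Therefore
\begin{equation}\label{g1}
\mathcal G_i\geq\sigma(k+2\ell/k)-o(L).
\end{equation}
Suppose that $M\cong M^*$. Then $\mathcal G_i\geq\sigma(k+2f+g)-O(1)$. The multiplicity of $M$ drops at each step of the second phase. So, up to $O(L\log L)$, we have $\ell\leq kf+kg-g^2/2\leq k(f+g/2+k/8)$. Therefore
\begin{equation}\label{g2}
\mathcal G_i\geq\sigma(3k/4+2\ell/k)-o(L).
\end{equation}

Now let $M\cong M^*$, and assume that $q=p>2$ or that $a=a'$. Put $\sigma_0=\frac12(\epsilon_i(a)+\epsilon_i(a'))\log q\leq\sigma$. In this case we remove the layers of type $M$ in the second phase all at once, and count the gain of that step in $\mathcal G_i$. We claim that then
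\begin{equation}\label{g3}
\mathcal G_i\geq\sigma_0(k+2\ell/k)-o(L).
\end{equation}
The subgroup removed is $U=[\tilde U,H]$, where $\tilde U/J$ is the $M$-homogeneous component of $P/J$. The subgroup $Z=U\cap J$ is central and $U/Z\cong M^k$. Components which are not dual to each other commute, so $[U,P]=U'$. Write $|U'|=q^{\rho k/2}$. Then $\rho\leq k+1$ and $\ell\leq k(f+\rho/2)+O(L\log L)$. It suffices to show that the gain of $U$ is at least $\sigma_0(k+\rho)-O(1)$.

Working modulo $Z$, we see that this gain is at least $k\log|[M,a]+[M,a']|$. This is at least $2\sigma_0k$, which is enough, unless $[M,a]=[M,a']$ has order $q$. In that case $a$ and $a'$ act in the same way on $M$: if $q=p>2$, both are the reflection in this line with respect to an invariant form. So, given $uU$ and $vU$, the element $x$ is distributed as $(x_0z)^n$. Here $x_0$ is fixed and centralizes $U/Z$, the element $n$ is uniform in $U$, and $z\in U$ is independent of $n$, with $zZ$ uniform in $[U/Z,a]$. Since $x$ determines $zZ$, the entropy of this distribution is at least
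$$k\log q+\Ex\log|[x_0z,U]|.$$

The central subgroup $T=[x_0,U]$ has order at most $|M|^k$. As $[M,a]$ is a line over $\F_q$, every $z\notin Z$ as above lies in $NZ$ for a unique layer $N\leq U$, and this layer is uniformly distributed. By Lemma \ref{layer}(1), $[x_0z,U]T=[N,U]T$. Choose uniformly at random layers $N_1,\dots,N_k$ whose images decompose $U/Z$ as a direct sum. The space $U'T/T$ has a basis chosen from the images of the groups $[N_r,N_s]$. At most $k\log_pq$ basis elements come from those with $r=s$, and each of the others lies in the images of two of the groups $[N_r,U]$. Since each $N_r$ is a uniform layer,
$$\Ex\log|[N,U]T/T|\geq\tfrac2k\log|U'T/T|-\log q\geq\rho\log q-O(1).$$
The event $z\in Z$ has probability $q^{-k}$ and changes this estimate by $O(1)$. This proves \eqref{g3}.

We have obtained lower bounds for $\Ent_p(a,a')$ which are linear in the $\ell_i$. The $k_i$ are constant on $G$-orbits, and $\Ent_p(a,a')$ is unchanged when $a,a'$ are conjugated by the same element of $G$. So the bounds remain true if each $\ell_i$ is replaced by its mean over the $G$-orbit of $i$. Having done this, put $t_i=\sqrt{8\ell_i}$. Then (1) is clear. Since $k+2\ell/k\geq\sqrt{8\ell}$ and $3k/4+2\ell/k\geq\frac{\sqrt3}2\sqrt{8\ell}$, claims (2) and (3) follow from \eqref{g1}--\eqref{g3}.
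\end{proof}

The next lemma shows that nothing is gained by combining different modules or primes.

\begin{lemma}\label{optim}
In the above situation, $\sum_{p\in\varpi_0}\log|D|_p\leq\bigl(\frac1{8\log3}+o(1)\bigr)L^2$.
\end{lemma}
\begin{proof}
Let $i$ now range over the pairs for all $p\in\varpi_0$. Given a $\pi$-element $a$ and a $\pi'$-element $b$, call a pair $i$ in characteristic $p$ \emph{active} if $p\notin\pi$ and $\epsilon_i(a)=1$, or if $p\in\pi$ and $\epsilon_i(b)=1$. Put
$$s_i=\frac{\mu_it_i}{L'},\qquad\omega_i=\frac{\log3\,\log q_i}{\mu_i^2}.$$
By \eqref{entropy}, Lemma \ref{pgroup} and the $G$-invariance of the $t_i$, we can choose $L'=L+o(L)$ so that always
\begin{equation}\label{constraints}
\sum_{i\text{ active}}s_i\leq1,\qquad\omega_is_i^2\leq\frac{\log3}{\log q_i}.
\end{equation}
For the second inequality we took $b=1$. By Lemma \ref{pgroup}(1) it suffices to prove that $\sum_i\omega_is_i^2\leq1$.

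Choose an odd prime divisor $r(S)$ of $|S|$ for each simple group $S$ of order greater than $2$. Let $Q$ be the group induced on $M$ by $O^p(G)$. We attach to $i$ a prime $r_i\neq p$ and an \emph{edge} $e_i=\{p,r_i\}$ as follows.
\begin{itemize}
\item[(a)] If $p$ is odd and $|Q|$ is even, put $r_i=2$. Here $\omega_i\leq\log3/\log p$.
\item[(b)] If $p$ and $|Q|$ are odd, let $r_i\neq p$ be any prime dividing $|Q|$. An element of odd prime order different from $p$ acts fixed-point-freely on its commutator space, so $v_i\geq7$. If $M\cong M^*$, these spaces have even dimension over $\F_p$, so $v_i\geq25$; also $q_i\neq p$, as $|Q|$ is odd. Hence $\omega_i\leq\log3/\log7<0.565$.
\item[(c)] If $q_i=v_i=4$, the determinant maps $Q$ onto a group of order $3$. Put $r_i=3$. Here $\omega_i\leq\frac23\log3<1.06$.
\item[(d)] In the remaining cases with $p=2$, put $r_i=r(S)$ for a composition factor $S$ of $Q$ of order greater than $2$. Either $v_i\geq8$ or $(q_i,v_i)=(2,4)$, so $\omega_i\leq\frac49\log3<0.71$.
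\end{itemize}
It follows that
\begin{equation}\label{ratios}
\frac{\omega_i}{1-1/r_i}\leq\begin{cases}2&\text{if }e_i=\{2,3\},\\1.37&\text{if }2\in e_i\neq\{2,3\},\\0.85&\text{if }2\notin e_i.\end{cases}
\end{equation}

Let $\pi$ be a set of primes containing $2$. Apply Lemma \ref{pisub} to obtain a $\pi$-subgroup $A$, using the prime $2$ for all nonabelian simple groups, and a $\pi'$-subgroup $B$, using the primes $r(S)$. Say that $\pi$ \emph{cuts} an edge if it contains exactly one of its ends. If $\pi$ cuts $e_i$, then by that lemma the pairs $(a,b)\in A\times B$ for which $i$ is not active form a subgroup of index at least $r_i$. The events of lying in two given subgroups of a finite group are nonnegatively correlated, and hence so are their complements.

Let $s=s_1$ be the largest $s_i$. Choose $\pi$ at random so that $e_1$ is always cut and each $e_i$ is cut with some probability $\tau_i>0$. Then choose $(a,b)\in A\times B$ uniformly subject to the pair $1$ being active. Each $i$ is active with probability at least $\tau_i(1-1/r_i)$. So \eqref{constraints} gives $s_i\leq1-s$ for $i\neq1$, and $\sum_{i\neq1}\tau_i(1-1/r_i)s_i\leq1-s$. If $R\geq\omega_i/(\tau_i(1-1/r_i))$ for all $i$, we conclude that
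\begin{equation}\label{final}
\sum_i\omega_is_i^2\leq\omega_1s^2+R\min(s,1-s)(1-s).
\end{equation}

We cut $\{2,3\}$ with the probability shown in the table, and otherwise choose $\pi$ uniformly. Here $r\geq5$. In the last two rows, the third edge of the triangle $\{2,3,r\}$ is cut with the complementary probability. All edges not yet mentioned are cut with probability $1/2$. The values of $R$ come from \eqref{ratios}.
$$\begin{array}{l|c|c|c}
e_1&\text{probability}&R&\text{bound for }\omega_1\\ \hline
\{2,3\}\text{ or disjoint from it}&1&2.74&1.06\\
\{2,r\}&2/3&3&0.71\\
\{3,r\}&3/5&3.425&0.565
\end{array}$$
In every case $\omega_1+R\leq4$, so the right side of \eqref{final} is at most $1$ at $s=1/2$. It is increasing on $[0,1/2]$ and convex on $[1/2,1]$. This finishes the proof if $\omega_1\leq1$. Otherwise we are in case (c) and $R=2.74$. The right side is then less than $1$ at $s=3/4$, which settles $s\leq3/4$. For $s\geq3/4$, the second inequality in \eqref{constraints} bounds it by $\frac12\log3+2.74/16<1$.
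\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
The lower bound is proved in Section \ref{examples}. For the upper bound we return to \eqref{main}, with $H=O^p(G)$. By Lemma \ref{poly} the terms $\log|M|$ add up to $O(|\varpi|L)=o(L^2)$.

Fix a small $\varepsilon>0$. Call a nontrivial irreducible $\F_pH$-module $M$ \emph{heavy} if $\kappa(M)$ or $\kappa(M^*)$ is at least $\varepsilon L$. By \eqref{cost} and \eqref{sums}, the layers whose type is not heavy contribute to \eqref{main} at most
$$O(L)\sum_{p\in\varpi}\min(\kappa_p,\varepsilon L)=O\bigl(L^2/\log(1/\varepsilon)\bigr),$$
as one sees by splitting the sum at $p=\varepsilon^{-1/2}$. From now on ``bounded'' means bounded in terms of $\varepsilon$. By Lemma \ref{poly}, the heavy modules have bounded order and are bounded in number. Let $\varpi_0$ be the set of their characteristics.

For $p\in\varpi_0$ let $H_0$ be the kernel of the action of $H$ on its heavy modules. It is normal in $G$. Put $F_p/H_0=O_p(G/H_0)$. The generalized Fitting subgroup of $G/F_p$ lies in the image of $H$, so $|G:F_p|$ is bounded. Thus $F=\bigcap_{p\in\varpi_0}F_p$ has bounded index, and for each $p\in\varpi_0$ the subgroup $F\cap H$ centralizes the heavy $H$-modules.

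Let $G_1$ be a subgroup which is minimal subject to the following conditions: $G_1F=G$, and for every $p\in\varpi_0$ it covers all heavy chief factors $U/V$ of $H$ with $U\leq F$. We claim that $F\cap G_1$ is nilpotent. Let $S$ be a Sylow $r$-subgroup of $F\cap G_1$. By the Frattini argument $N_{G_1}(S)F=G$. Let $U/V$ be as above, and put $U_1=U\cap G_1$ and $V_1=V\cap G_1$. If $r=p$, then $S$ covers $U_1/V_1$, since $U_1$ is subnormal in $F\cap G_1$. If $r\neq p$, then $S\leq F\cap H$ centralizes $U_1/V_1$. So $SV_1$ is normal in $SU_1$, and the Frattini argument gives $U_1=N_{U_1}(S)V_1$. By minimality $N_{G_1}(S)=G_1$, and the claim follows.

Fix $p\in\varpi_0$ and put $H_1=O^p(G_1)$. Then $H=H_1(F\cap H)$, so $[U_1,H_1]\leq H_1$ covers each of the factors $U/V$. Let $N$ be a layer in \eqref{main} of heavy type $M$, and let $R$ be the image of $F\cap H$ in the corresponding quotient of $H$. If $N\not\leq R$, removing $N$ decreases the index of $R$. This happens a bounded number of times, and these layers contribute $O_\varepsilon(L)$.

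Suppose that $N\leq R$, and let $R_1$ be the image of $F\cap H_1$. Then $R_1$ contains a noncentral element $x$ of $N$. The commutator map $R\to\Hom(M,[N,R])$ has an image whose composition factors are isomorphic to the heavy module $M^*$, so $R_1$ has the same image. Therefore $R_1\geq[x,R]=[N,R]$. Moreover, as in the proof of Lemma \ref{layer}(1), the index of $[N,R]$ in $[N,C_H(M)]$ is at most $|\Hom_H(C_H(M)/(F\cap H),M^*)|$, which is bounded.

It follows that the layers of heavy type for the prime $p$ contribute at most $\log|H_1|_p+O_\varepsilon(L)$. Now $|H_1|_p=|\gamma_\infty(G_1)|_p$, and Lemma \ref{optim} applies to $G_1$. Hence
$$\limsup_{m\to\infty}\frac{\log f(m)}{L^2}\leq\frac1{8\log3}+O\Bigl(\frac1{\log(1/\varepsilon)}\Bigr).$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

The upper bound in Corollary \ref{cor} follows, since in that situation $|D:\Delta|\leq|D/D'|\leq m^{O(1)}$ by Lemma \ref{abel}.

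\section{Examples}\label{examples}
We use the fact that a group $G$ has at most $|G:Z(G)|^2$ commutators.

Let $P$ be the free group on $n$ generators in the variety of groups of exponent $3$ and class $2$. Let $G_n=P\langle\alpha\rangle$, where the involution $\alpha$ inverts the generators. Then $P'$ is central in $G_n$, so $G_n$ has at most $4\cdot9^n$ commutators. On the other hand $\gamma_\infty(G_n)=P$ has order $3^{n(n+1)/2}$, and its cyclic quotients have order at most $3$. Taking the largest $n$ with $4\cdot9^n\leq m$ gives the lower bounds in Theorem \ref{sharpthm} and Corollary \ref{cor}.

Next, let $U$ be the $4$-dimensional deleted permutation module for $\Alt(5)$ over $\F_7$, with its invariant symmetric form. Put $V=U\otimes\F_7^n$ and $Z=\Lambda^2\F_7^n$, and define $B(u\otimes e,u'\otimes e')=(u,u')\,e\wedge e'$. Give $V\times Z$ the multiplication
$$(v,z)(v',z')=(v+v',z+z'+B(v,v')),$$
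and let $G$ be the semidirect product of this group with $\Alt(5)$. Then $G$ is perfect, it has order greater than $7^{n^2/2}$, and it has at most $3600\cdot7^{8n}$ commutators. For every $j\geq2$ we have $\gamma_j^*(G)=\delta_j^*(G)=G$, and $G$ has no nontrivial cyclic quotient. So the bounds in Theorems \ref{gammathm} and \ref{deltathm} cannot be taken below $m^{c\log m}$, for some absolute $c>0$ and all large $m$.

Finally, we show that Theorem \ref{sharpthm} fails for $\gamma_j^*$ with $j\geq3$. Let $Q$ consist of the pairs $(v,A)$, where $v\in\F_4^k$ is a row vector and $A$ is a matrix over $\F_4$ with $A+\bar A^T=\bar v^Tv$. Multiply by the rule $(v,A)(v',A')=(v+v',A+A'+\bar v^Tv')$. Let $X_k$ be the extension of $Q$ by $\F_4^\times$, acting on $v$ by scalars. Then $\gamma_\infty(X_k)=Q$ has order $2^{k^2+2k}$, and $X_k$ has at most $9\cdot16^k$ commutators.

A $\gamma_j^*$-commutator of $G_n\times X_k$ has the form $[y,b]$ with $y\in P\times Q$ and $(|y|,|b|)=1$. If both components of $y$ are nontrivial, then $b=1$. So every $\gamma_j^*$-commutator lies in one of the two direct factors, and there are at most $4\cdot9^n+9\cdot16^k$ of them. Consequently, for $j\geq3$ any valid bound for $|\Delta|$ is at least
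$$m^{\frac18\log_3m+(\frac1{16}-o(1))\log_2m}.$$

\begin{thebibliography}{99}
\bibitem{AS} C. Acciarri, P. Shumyatsky, On finite groups in which coprime commutators are covered by few cyclic subgroups, \textit{J. Algebra} \textbf{407} (2014), 358--371; arXiv:1311.6148.

\bibitem{AS2} C. Acciarri, P. Shumyatsky, Coprime commutators in profinite groups, arXiv:2510.03754.

\bibitem{AST} C. Acciarri, P. Shumyatsky, A. Thillaisundaram, Conciseness of coprime commutators in finite groups, \textit{Bull. Aust. Math. Soc.} \textbf{89} (2014), 252--258.

\bibitem{AG} M. Aschbacher, R. Guralnick, Some applications of the first cohomology group, \textit{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{CST} P.\,J. Cameron, R. Solomon, A. Turull, Chains of subgroups in symmetric groups, \textit{J. Algebra} \textbf{127} (1989), 340--352.

\bibitem{CN} G. Cutolo, C. Nicotera, Verbal sets and cyclic coverings, \textit{J. Algebra} \textbf{324} (2010), 1616--1624.

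\bibitem{DDMS} J.\,D. Dixon, M.\,P.\,F. du Sautoy, A. Mann, D. Segal, \textit{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FGJ} G.\,A. Fern\'andez-Alcober, J. Gonz\'alez-S\'anchez, A. Jaikin-Zapirain, Omega subgroups of pro-$p$ groups, \textit{Israel J. Math.} \textbf{166} (2008), 393--412.

\bibitem{FMS} G.\,A. Fern\'andez-Alcober, M. Morigi, P. Shumyatsky, Procyclic coverings of commutators in profinite groups, arXiv:1405.5352.

\bibitem{FS} G.\,A. Fern\'andez-Alcober, P. Shumyatsky, On groups in which commutators are covered by finitely many cyclic subgroups, \textit{J. Algebra} \textbf{319} (2008), 4844--4851.

\bibitem{Gur} R.\,M. Guralnick, Generation of simple groups, \textit{J. Algebra} \textbf{103} (1986), 381--401.

\bibitem{GM} R.\,M. Guralnick, A. Mar\'oti, Average dimension of fixed point spaces with applications, \textit{Adv. Math.} \textbf{226} (2011), 298--308.

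\bibitem{King} C.\,S.\,H. King, Generation of finite simple groups by an involution and an element of prime order, \textit{J. Algebra} \textbf{478} (2017), 153--173.

\bibitem{KT} P. Komma, V.\,Z. Thomas, Bounding the exponent of a finite group by the exponent of the automorphism group and a theorem of Schur, arXiv:2112.01024.

\bibitem{Luc} A. Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, \textit{Rend. Lincei Mat. Appl.} \textbf{9} (1998), 241--243.

\bibitem{NVL} P.\,M. Neumann, M.\,R. Vaughan-Lee, An essay on BFC groups, \textit{Proc. London Math. Soc.} \textbf{35} (1977), 213--237.

\bibitem{SS} D. Segal, A. Shalev, On groups with bounded conjugacy classes, \textit{Quart. J. Math. Oxford} \textbf{50} (1999), 505--516.

\bibitem{forum} P. Shumyatsky, Commutators of elements of coprime orders in finite groups, \textit{Forum Math.} \textbf{27} (2015), 575--583; arXiv:1208.3177.

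\bibitem{Th} J.\,G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \textit{Bull. Amer. Math. Soc.} \textbf{74} (1968), 383--437.

\bibitem{VL} M.\,R. Vaughan-Lee, Breadth and commutator subgroups of $p$-groups, \textit{J. Algebra} \textbf{32} (1974), 278--285.
\end{thebibliography}
\end{document}
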